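\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\n}{\hat n}
\newcommand{\CC}{{\cal C}}

\title{Bounding the spin of an unstable particle from above\\
with azimuthal asymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The highest azimuthal harmonic $L$ in the decay of an unstable particle gives
a lower limit on its spin, $2s\ge L$. We show that it also gives an upper limit
that holds for arbitrary couplings. If the production density matrix has rank
at most $r$ and the spins of the two daughters add up to $h$, then
$2s\le L+2r(\lfloor h\rfloor+1)^2-1$. This limit is optimal for
$h\le\frac12$. For $h=\frac32$ it is attained by a pure spin--$\frac72$ state
whose decay is isotropic. Pair production gives a much tighter result. If
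$r\le8$ and the highest analysing powers do not vanish, $2s$ equals $L$ or
$L+1$, and the statistics of the daughters fixes the spin. The condition on $r$
cannot be relaxed, and it covers $e^+e^-$, $\gamma\gamma$ and Drell--Yan pair
production. For decays to a spin--$\frac12$ fermion and a scalar, the condition
on the analysing powers follows from the observation of any odd harmonic. We
also show that $L+1$ reference frames are necessary and sufficient to guarantee
that the harmonic $L$ is seen, and we give a version of the test for finite
samples. The momentum of the decaying particle must be reconstructed. We
illustrate the results with the top quark and the $W$ boson.
\end{abstract}

\section{Introduction}
Extensions of the Standard Model (SM) often contain particles that have the
same charges and decay products but different spins. Supersymmetric partners
and Kaluza--Klein excitations are the familiar example, and composite models
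add towers of states of higher spin. A spin measurement should therefore
exclude the values above the claimed one as well as those below it. It should
do so without assuming the couplings of the new particle.

Consider a particle $A$ of spin $s$ and helicity $\lambda$ that decays to
daughters $B$ and $C$ of spins $s_1$, $s_2$ and helicities $l_1$, $l_2$. In its
rest frame the amplitude is proportional to
$D^{s*}_{\lambda l}(\phi,\theta,-\phi)$, with
\begin{equation}
l=l_1-l_2,\qquad |l|\le h\equiv s_1+s_2 .
\end{equation}
The decay distribution thus contains spherical harmonics of order at most
$2s$. We write $L$ for the highest order that is actually present, so that
\begin{equation}
2s\ge L. \label{eq:lower}
\end{equation}
The existing methods of spin analysis fall into four groups.
\begin{enumerate}
\item Comparison of spin hypotheses in a given channel, through thresholds,
invariant masses or angular
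fits~\cite{Choi,WangYavin,Gao,Faccioli,BESIII,Peng}.
\item Extraction of the highest harmonic, in particular of the azimuthal
angle~\cite{Buckley1,Buckley2,BS}.
\item Tests based on the positivity of the density
matrix~\cite{LeeYang,DMM,Artru}.
\item Tests based on the small number of helicity states that take part in the
production~\cite{EG,Peshkin}.
\end{enumerate}
The first group treats particular production modes or a finite list of spins.
We discuss the other three in turn.

\subsection{Lower limits from the azimuthal angle}
Interference between helicity states produces modulations $\cos j\phi$ and
$\sin j\phi$ with $j\le2s$~\cite{Buckley1}. Boudjema and Singh~\cite{BS}
expressed their amplitudes through the polarisations and analysing powers of
$A$. They noticed that the highest modulation can vanish in the helicity frame
$M$, and they introduced a second, Wick rotated, frame $F$ in which it can
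reappear.

Two questions remain. First, two frames need not be enough to reveal $L$.
Second, even when $L$ is known, Eq.~(\ref{eq:lower}) is only an inequality. The
higher harmonics could be absent in every frame because the corresponding
polarisations or analysing powers vanish.

\subsection{Upper limits}
Positivity gives an upper limit on the spin when suitable asymmetries are
large~\cite{LeeYang}. It cannot do so in general, since an unpolarised particle
of any spin decays isotropically. Some information on the production is needed.
A weak form of such information is a bound $r$ on the rank of the density
matrix, which follows from counting helicity states.

Eberhard and Good~\cite{EG} used the rank, through $\Tr\rho^2\ge1/r$, to
require a minimal anisotropy. Their inequality involves the sizes of the decay
moments and the analysing powers. The result closest to ours is that of
Peshkin~\cite{Peshkin}. He considered a resonance produced with parity
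conservation in a reaction whose other three particles are spinless, so that
$r=1$. For a decay to a spinless particle and either a second spinless particle
or a photon, he showed that the harmonic of order $2s$ cannot vanish.

We extend this type of statement to any rank, to arbitrary two-body decays with
unknown couplings, and to pairs. Our main result is
\begin{equation}
\boxed{\;L\;\le\;2s\;\le\;L+2r\,(\lfloor h\rfloor+1)^2-1\;}
\label{eq:main1}
\end{equation}
for any production and decay amplitudes. For a pair $A\bar A$, let $r$ bound
the rank of the joint density matrix and let $L$ be the highest order in either
decay direction of the joint distribution. If the $r$ highest analysing powers
of each decay do not vanish, we find
\begin{equation}
\boxed{\;L\;\le\;2s\;\le\;L+\lfloor\sqrt r\rfloor-1\;}
\label{eq:main2}
\end{equation}
The daughters tell us whether $A$ is a boson or a fermion, so
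Eq.~(\ref{eq:main2}) determines the spin whenever $r\le8$. To our knowledge
neither limit has been given before.

Section~2 derives the two limits. Section~3 deals with the number of frames,
the values of $r$ at colliders, and finite samples. Section~4 returns to the
top quark and $W$ boson examples of Ref.~\cite{BS}, and section~5 contains our
conclusions. The appendices treat the analysing powers, the configurations that
attain the limits, and the statistical error.

\section{Density matrices, multipoles and decay distributions}
We work in the narrow width approximation and assume full, or corrected,
angular acceptance. Let $N=2s+1$, let $\vec J$ be the spin matrices, and let
$\n$ be the direction of $B$ in the rest frame of $A$. The normalised decay
distribution is~\cite{BS,Leader}
\begin{equation}
W(\n)=\frac{N}{4\pi}\,\Tr[\rho\,\Gamma(\n)],\qquad
\Gamma(\n)=\sum_{|l|\le h}a_l\,|l,\n\rangle\langle l,\n| .
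\label{eq:W}
\end{equation}
Here $\rho$ is the production density matrix and $|l,\n\rangle$ is the
eigenstate of $\n\cdot\vec J$ with eigenvalue $l$. The fractions $a_l\ge0$ add
up to one and are otherwise unknown. If some helicities are known to be absent,
$h$ may be replaced by the largest allowed $|l|$.

Any $N\times N$ matrix is a sum of multipoles, $X=\sum_{j=0}^{2s}X_j$. We call
$j$ the \emph{order} and keep the word \emph{rank} for the rank of a matrix. We
use the following standard properties~\cite{Leader,Brink}. The multipoles of
order $j$ form an irreducible representation of dimension $2j+1$, with highest
weight $J_+^j$. They are the eigenvectors, with eigenvalue $j(j+1)$, of
\begin{equation}
\CC X=\sum_a[J_a,[J_a,X]]=2s(s+1)X-2\sum_aJ_aXJ_a . \label{eq:cas}
\end{equation}
The diagonal multipole of order $j$ is $q_j(J_z)$, where
$q_j(m)=\langle s\,m;j\,0|s\,m\rangle$ is a polynomial of degree $j$ in $m$.
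These polynomials satisfy
\begin{equation}
q_j(-m)=(-1)^jq_j(m),\qquad
\sum_mq_j(m)\,q_{j'}(m)=\frac{N}{2j+1}\,\delta_{jj'} .
\end{equation}
Expanding $\Gamma$ in them gives
\begin{equation}
W(\n)=\frac1{4\pi}\sum_{j=0}^{2s}(2j+1)\,g_j\,
\Tr[\rho_j\,q_j(\n\cdot\vec J)],\qquad
g_j=\sum_la_l\,q_j(l). \label{eq:Wj}
\end{equation}
The $g_j$ are the analysing powers, and $g_0=1$. In the notation of
Ref.~\cite{BS}, $g_1=\alpha/\sqrt3$ for spin--$\frac12$ and
$g_2=(1-3\delta)/\sqrt{10}$ for spin--$1$.

The $j$th term of Eq.~(\ref{eq:Wj}) is a spherical harmonic of order $j$. The
rotated copies of $q_j(J_z)$ span all multipoles of that order, so this term is
present if and only if $g_j\rho_j\neq0$. A harmonic can thus be lost either in
the production or in the decay. We now limit both losses.

\subsection{The rank and the highest multipole}
\label{sec:rank}
Let $X\ne0$ be any $N\times N$ matrix whose highest multipole has order $k$.
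We claim that
\begin{equation}
\rank\,X\ge N-k. \label{eq:rank}
\end{equation}
The rotated copies of $J_+^k$ span the multipoles of order $k$. We may
therefore choose the axes so that $\Tr[(J_+^k)^\dagger X]\ne0$, and this does
not change the rank. No multipole of order at most $k$ raises $J_z$ by more
than $k$ units, and only $J_+^k$ raises it by exactly $k$. Hence, with $c\ne0$,
\begin{equation}
X_{mm'}=0\quad(m-m'>k),\qquad
X_{m+k,m}=c\,(J_+^k)_{m+k,m}\ne0\quad(-s\le m\le s-k).
\end{equation}
The submatrix with rows $-s+k,\dots,s$ and columns $-s,\dots,s-k$ is triangular
and has no zero on its diagonal. Its size is $N-k$, which proves
Eq.~(\ref{eq:rank}). This is the matrix form of the fact that a linear
differential equation of order $k$ has at most $k$ independent solutions.

For two particles, a matrix $X\neq0$ has multipoles $X_{j_1j_2}$. Let $k_1$ be
the largest $j_1$ that occurs, and let $k_2$ be the largest $j_2$ with
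$X_{k_1j_2}\neq0$. We call $(k_1,k_2)$ the \emph{leading multipole}. Choose the
axes of the first particle so that
\begin{equation}
Y=\Tr_1\big[\big((J_+^{k_1})^\dagger\otimes1\big)X\big]
\end{equation}
has a non-zero multipole of order $k_2$. By the definition of $k_2$, it has
none of higher order. The submatrix used above is now block triangular. Its
$N_1-k_1$ diagonal blocks are non-zero multiples of $Y$, and each has rank at
least $N_2-k_2$ by Eq.~(\ref{eq:rank}). The rank of a block triangular matrix
is at least the sum of the ranks of its diagonal blocks, so
\begin{equation}
\rank\,X\ge(N_1-k_1)(N_2-k_2). \label{eq:rank2}
\end{equation}

\subsection{Vanishing analysing powers}
The decay might be blind to precisely the multipoles that
Eq.~(\ref{eq:rank}) guarantees. Two facts restrict this possibility.

The first is that, apart from non-zero factors, the analysing powers are
polynomials of low degree in $j(j+1)$. In Appendix~\ref{ap:g} we show that
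\begin{equation}
g_j=\kappa_j\,p\big(j(j+1)\big)\quad(j\ \hbox{even}),\qquad
g_j=\kappa_j\,\bar p\big(j(j+1)\big)\quad(j\ \hbox{odd}),
\label{eq:poly}
\end{equation}
where
\begin{equation}
\kappa_j\ne0,\qquad p(0)=1,\qquad \deg p\le\lfloor h\rfloor,\qquad
\deg\bar p\le\lceil h\rceil-1 . \label{eq:deg}
\end{equation}
The numbers $\kappa_j$ depend only on $s$ and $j$, so all the decay couplings
are contained in $p$ and $\bar p$. The polynomial $\bar p$ vanishes identically
when parity is conserved in the decay.

The second fact is that a polynomial $P$ of degree $d$ in $\CC$ increases the
rank by a bounded factor,
\begin{equation}
\rank\,[P(\CC)X]\le(d+1)^2\,\rank\,X. \label{eq:filter}
\end{equation}
Indeed, by Eq.~(\ref{eq:cas}), $P(\CC)X$ is a sum of terms $UXU'$ in which $U$
is a product of at most $d$ spin matrices. Such products contain only
multipoles of order at most $d$. They span a space of dimension at most
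$\sum_{j\le d}(2j+1)=(d+1)^2$. The range of $P(\CC)X$ lies in the span of these
operators applied to the range of $X$, and Eq.~(\ref{eq:filter}) follows. The
proof is unchanged when $\CC$ acts on one particle of a pair. The same count
appears in the packing bound for error-correcting codes in a single
spin~\cite{Gross}.

\subsection{A single particle}
\label{sec:single}
Suppose that $\rank\,\rho\le r$. The time-reversed density matrix
\begin{equation}
\tilde\rho=e^{-i\pi J_y}\rho^{T}e^{i\pi J_y}=\sum_j(-1)^j\rho_j
\end{equation}
has the same rank as $\rho$. The even part $\sigma=(\rho+\tilde\rho)/2$
therefore has rank at most $2r$. Define
\begin{equation}
\tau=p(\CC)\,\sigma=\sum_{j\ {\rm even}}\frac{g_j}{\kappa_j}\,\rho_j .
\label{eq:tau}
\end{equation}
This matrix is hermitian, and it has unit trace because $p(0)=1$. By
Eqs.~(\ref{eq:deg}) and (\ref{eq:filter}),
\begin{equation}
\rank\,\tau\le R\equiv2r\,(\lfloor h\rfloor+1)^2 . \label{eq:R}
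\end{equation}
On the other hand, $\tau$ has a multipole of even order $j$ exactly when $W$
has a harmonic of that order. Its highest multipole has order at most $L$, and
Eq.~(\ref{eq:rank}) gives $N-L\le R$. This proves Eq.~(\ref{eq:main1}). The
proof shows that, in the upper limit, $L$ may be replaced by the highest even
order present.

Parity violation gives a second limit. Let $z$ be the number of orders
$j\le2s$ with $g_j=0$, and put
\begin{equation}
P(x)=\prod_{j:\,g_j=0}\Big(1-\frac{x}{j(j+1)}\Big). \label{eq:P}
\end{equation}
The matrix $P(\CC)\rho$ contains exactly the orders that appear in $W$.
Equations (\ref{eq:rank}) and (\ref{eq:filter}) then give
$N-L\le r(z+1)^2$. If $W$ contains any odd harmonic, $\bar p$ is not the zero
polynomial, so $z\le\lfloor h\rfloor+\lceil h\rceil-1=2h-1$. Thus
\begin{equation}
2s\le L+4h^2r-1\qquad\hbox{if an odd harmonic is present.} \label{eq:odd}
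\end{equation}

Finally, Eq.~(\ref{eq:rank}) shows that $\rho$ itself has a multipole of order
at least $N-r$. Suppose that the $r$ highest analysing powers do not vanish,
that is,
\begin{equation}
g_j\ne0\qquad\hbox{for all } j \hbox{ with } N-r\le j\le2s . \label{eq:cond}
\end{equation}
Then this multipole is visible, and
\begin{equation}
2s\le L+r-1 . \label{eq:faithful}
\end{equation}

Table~\ref{tab:lim} lists the limits that hold for all couplings. Those for
$h=0$ and $h=\frac12$ are attained for every $r$. The first entry for
$h=\frac32$ is attained for $r=1$ and $L=0$. The examples are given in
Appendix~\ref{ap:sharp}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||c|l|c|c||}\hline\hline
$h$ & Daughter spins & Any decay & Odd harmonic seen\\\hline
$0$ & $(0,0)$ & $2r-2$ & ---\\
$\frac12$ & $(\frac12,0)$ & $2r-1$ & $r-1$\\
$1$ & $(\frac12,\frac12)$, $(1,0)$ & $8r-1$ & $4r-1$\\
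$\frac32$ & $(\frac12,1)$ & $8r-1$ & $8r-1$\\
$2$ & $(1,1)$ & $18r-1$ & $16r-1$\\\hline\hline
\end{tabular}
\caption{\label{tab:lim}Upper limits on $2s-L$ from Eqs.~(\ref{eq:main1}) and
(\ref{eq:odd}). For $h=0$ we have used the fact that $2s$ and $L$ are both
even.}
\end{table}

Both $r$ and $h$ must enter any such limit. For $\rho=1/N$ the decay is
isotropic for every spin. For $s=h$ and $a_l=1/N$ it is isotropic for every
state.

\subsection{A pair of particles}
\label{sec:pair}
For a pair $A\bar A$ the joint distribution is
\begin{equation}
W(\n_1,\n_2)=\frac{N^2}{(4\pi)^2}\,
\Tr[\rho\;\Gamma_1(\n_1)\otimes\Gamma_2(\n_2)] .
\end{equation}
It contains the orders $(j_1,j_2)$ if and only if
$g^{(1)}_{j_1}g^{(2)}_{j_2}\rho_{j_1j_2}\ne0$. Let $L$ be the largest $j_1$ or
$j_2$ present, and suppose that the joint density matrix has rank at most $r$.

By Eq.~(\ref{eq:rank2}), the leading multipole of $\rho$ obeys
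$(N-k_1)(N-k_2)\le r$. Each factor is at least one, so both $k_i$ are at least
$N-r$. If both decays satisfy Eq.~(\ref{eq:cond}), this multipole is visible
and $k_1,k_2\le L$. Hence $(N-L)^2\le r$, which is Eq.~(\ref{eq:main2}). In
particular,
\begin{equation}
r\le3:\quad 2s=L,\qquad\qquad r\le8:\quad 2s\in\{L,\,L+1\}.
\label{eq:exact}
\end{equation}
Since $2s$ and $2h$ are both even or both odd, the spin is fixed in either
case. The value $8$ cannot be increased. At $r=9$ a pair of spin--$\frac32$
particles can imitate a pair of spin--$\frac12$ particles exactly
(Appendix~\ref{ap:sharp}).

Condition (\ref{eq:cond}) refers to the unknown spin. In the following cases it
can be established without knowing that spin.
\begin{enumerate}
\item[(a)] $h=\frac12$ and an odd harmonic is seen in the decay direction. Then
$z\le2h-1=0$, so no analysing power vanishes.
\item[(b)] The daughters are massless spin--$\frac12$ fermions coupled through
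a chirality conserving current, so that $l=\pm1$, and an odd harmonic is seen.
Then Eq.~(\ref{eq:cond}) holds for all $s$ and all $r\le8$
(Appendix~\ref{ap:g}).
\end{enumerate}
For any $h\ge\frac12$ the condition also holds for almost all couplings. Each
$g_j$ is a non-zero linear form in the $a_l$, so the exceptions lie on
countably many hyperplanes.

The spin remains bounded for exceptional couplings. If each decay shows an odd
harmonic, apply Eq.~(\ref{eq:rank2}) to $P_1(\CC_1)P_2(\CC_2)\rho$, with the
$P_i$ defined by Eq.~(\ref{eq:P}). This gives $(N-L)^2\le r(2h)^4$, or
\begin{equation}
2s\le L+4h^2\sqrt r-1 .
\end{equation}
If no odd harmonic is seen, fix $\n_2$. The conditional density matrix of $A$
is proportional to $\Tr_2[\rho\,(1\otimes\Gamma_2(\n_2))]$ and has rank at most
$(2h+1)r$. Equation~(\ref{eq:main1}) then applies with this rank.

\section{The azimuthal distribution at colliders}

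\subsection{The number of frames}
\label{sec:frames}
Start from the helicity frame $M$, with the $y$-axis normal to the production
plane, and rotate the quantisation axis about $y$ by an angle $\omega$. The
azimuthal angle about the new axis is
\begin{equation}
\phi_\omega=\arg\big[(n_x\cos\omega-n_z\sin\omega)+i\,n_y\big].
\end{equation}
The components $n_a$ are proportional to the spin-momentum correlators
$-s_a\cdot p_B$ of Ref.~\cite{BS}, so nothing new has to be reconstructed. At
given production kinematics, the frame $F$ is one member of this family.

The moments $\langle e^{ij\phi_\omega}\rangle$ vanish for $j>L$. For $j=L$ only
the harmonic of order $L$ contributes. Let
$w_\mu=\langle Y_{L\mu}\rangle$ be its components in the frame $M$. They are
not all zero. Up to a non-zero constant,
\begin{equation}
\langle e^{iL\phi_\omega}\rangle\propto\sum_{\mu=-L}^Lw_\mu\,d^L_{\mu L}(\omega)
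=\sum_{\mu=-L}^Lw_\mu\binom{2L}{L+\mu}^{1/2}
\Big(\cos\frac\omega2\Big)^{L+\mu}\Big(\sin\frac\omega2\Big)^{L-\mu}.
\end{equation}
This is a non-zero homogeneous polynomial of degree $2L$, so it has at most
$2L$ zeros in $0\le\omega<2\pi$. Reversing the axis,
$\omega\to\omega+\pi$, sends $\phi_\omega$ to $\pi-\phi_\omega$ and maps zeros
to zeros. The highest modulation therefore vanishes about at most $L$ axes, and
\emph{any $L+1$ distinct axes reveal it}. The exceptional axes are Maxwell
multipole vectors of the harmonic, a classical construction~\cite{Dennis}. For
a pair, the same statement applies to each particle after weighting the events
with a real spherical harmonic of the other direction.

No smaller number of frames gives this guarantee. For any $L$ axes $\hat e_i$,
the distribution
\begin{equation}
W\propto1+\xi\prod_{i=1}^L(\n\cdot\hat e_i) \label{eq:blind}
\end{equation}
has a harmonic of order $L$. About each $\hat e_i$ one factor is independent of
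$\phi$, so the modulation $L\phi$ is absent. For small $\xi$,
Eq.~(\ref{eq:blind}) is realised by a particle of spin $L/2$ with non-vanishing
analysing powers and $\rho$ close to $1/N$.

For $L=2$, take the axes of the frames $M$ and $F$. About either axis the
$\phi$-dependent term is proportional to $\cos\theta\sin\theta\cos\phi$, and it
integrates to zero over $\theta$. A polarised spin--$1$ particle can thus have
a flat azimuthal distribution in both frames of Ref.~\cite{BS}. A third frame
removes this possibility.

\subsection{The rank of the production density matrix}
\label{sec:r}
We have $\rho\propto\sum_k\psi_k\psi_k^\dagger$. Here $\psi_k$ is the vector of
production amplitudes, and $k$ runs over everything that is summed or
integrated. The rank is the dimension of the span of the $\psi_k$. It can be
bounded without knowing $s$ in the following cases.

\paragraph{Two-body production.} At fixed energy and angle, $r$ is at most the
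product of the numbers of states of the other external particles. For
$e^+e^-\to A\bar A$ and $\gamma\gamma\to A\bar A$ the joint density matrix has
$r\le4$, for any mechanism and any beam polarisation.

\paragraph{Pairs created by a virtual photon or $Z$.} The amplitude is a linear
combination of the eight vectors $\langle A\bar A|j^\mu_V|0\rangle$, with
$V=\gamma,Z$. Work in the rest frame of the pair, and attach the spin axes of
both particles to the direction of $A$. A change of this direction only rotates
the index $\mu$, so the span of the eight vectors does not depend on it. Hence
$r\le8$ at fixed pair mass, even after integration over the production angles.
This includes the Drell--Yan production of colour singlets, since parton
densities and QCD radiation affect only the coefficients of the combination.

\paragraph{Production in a decay.} Let $A$ be produced in the two-body decay of
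a parent of spin $s_P$, together with a particle of spin $s_X$. Its helicity in
the parent rest frame obeys $|\lambda|\le s_P+s_X$. In this basis
$r\le2(s_P+s_X)+1$ for the whole sample.

\subsection{Finite samples}
\label{sec:finite}
An experiment cannot show that a harmonic is exactly zero. However, the matrix
$\tau$ of Eq.~(\ref{eq:tau}) can be measured without knowing the couplings, and
its rank can be tested. For a hypothesis $s$ with $N>R$, define
\begin{equation}
K(\n)=\frac1N\sum_{j\ {\rm even}}\frac{2j+1}{\kappa_j}\,q_j(\n\cdot\vec J),
\qquad
V=\Tr K^2=\frac1N\sum_{j\ {\rm even}}\frac{2j+1}{\kappa_j^2}.
\label{eq:K}
\end{equation}
If the hypothesis is true, $\langle K\rangle=\tau$ (Appendix~\ref{ap:stat}).

For a hermitian matrix $X$ of unit trace, let $\Delta(X)$ be its
Hilbert--Schmidt distance from the hermitian matrices of unit trace and rank at
most $R$. Let $\hat\tau$ be the mean of $K$ over $\cal N$ independent events.
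We allow a fraction at most $f$ of the distribution to come from an arbitrary
other source, such as background, radiation, or the width of a bin in the
production angle. The hypothesis is rejected if
\begin{equation}
\Delta(\hat\tau)>t\equiv\sqrt{\frac V{\cal N}}
\Big(1+\sqrt{2\ln(1/\epsilon)}\Big)+2f\sqrt V . \label{eq:test}
\end{equation}
Appendix~\ref{ap:stat} proves two properties of this test.
\begin{itemize}
\item A true hypothesis is rejected with probability at most $\epsilon$,
whatever the couplings.
\item If $s$ violates the upper limit (\ref{eq:main1}) for the signal
distribution, then $\Delta_0\equiv\Delta(\langle K\rangle_{\rm signal})>0$.
Such a spin is rejected with probability at least $1-\epsilon$ once
$2t<\Delta_0$.
\end{itemize}
An isotropic signal has $\Delta_0^2=1/R-1/N$. For example, take $h=0$, $r=1$
and the hypothesis $s=1$. Then $\kappa_2^2=2/5$, $V=9/2$ and $\Delta_0^2=1/6$,
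so $1300$ events suffice for $\epsilon=0.05$ and $f=0$.

Equation~(\ref{eq:R}) also gives $\Tr\tau^2\ge1/R$ by the Cauchy--Schwarz
inequality. This is a form of the Eberhard--Good inequality that does not
require the analysing powers. It can be stronger than Eq.~(\ref{eq:main1}) when
the anisotropy is small. The test (\ref{eq:test}) uses the full rank condition
and so contains both.

For a pair with $h=\frac12$, extend the sums in Eq.~(\ref{eq:K}) to all $j$ and
average $K(\n_1)\otimes K(\n_2)$. Under the hypothesis, the result is $\rho$
with the odd multipoles of particle $i$ multiplied by
$\alpha_i=a^{(i)}_{1/2}-a^{(i)}_{-1/2}$. Let $\Delta$ be the distance from the
compact set of such matrices with $\rank\,\rho\le r$ and $|\alpha_i|\le1$. The
test (\ref{eq:test}) then applies with $V$ replaced by $V^2$. If both decays
show an odd harmonic, $\Delta_0>0$ for every spin above the limit
(\ref{eq:main2}).

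\section{Application to $e^+e^-\to t\bar t\to bW^+\,\bar bW^-$}
We ask which spins could reproduce the SM distributions in the process studied
in Ref.~\cite{BS}. These two well-known particles serve only to illustrate the
method. Each example takes the spin of the other particle as given. The spin of
the $W$ could be fixed independently in $e^+e^-\to W^+W^-$, by
Eq.~(\ref{eq:exact}) and case (b). We neglect the masses of the light fermions
and real radiation from the final state.

\subsection{The $t$--quark}
The decay $t\to bW$ has $h=\frac32$, but the decay of the $W$ allows us to
reduce this value. Let $\theta^*$ be the fermion angle in the $W$ rest frame,
measured from the $W$ direction in the top rest frame. Integration over the
corresponding azimuth removes the interference between $W$ helicities. The
average of $\cos^2\theta^*$ is $\frac15$ for a longitudinal $W$ and $\frac25$
for a transverse one. The weight
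\begin{equation}
w=2-5\cos^2\theta^*
\end{equation}
therefore averages to $1$ and $0$ in the two cases. It is even in
$\cos\theta^*$, so it can also be used for a hadronic $W$.

After both decays are weighted, only $l=\pm\frac12$ contributes to the joint
distribution of the two $W$ directions. This holds for any spin and any
couplings of the parent, so we may set $h=\frac12$.

In the SM the weighted decay has $|\alpha|=1$. For unpolarised beams at
$500$~GeV, Ref.~\cite{BS} finds the top polarisation $(0.222,\,0,\,-0.127)$,
and that of the antitop follows by $CP$. The distribution thus has $L=1$, with
an odd harmonic in each direction, and case (a) applies. For production through
a photon or $Z$ the whole sample has $r\le8$. Equation~(\ref{eq:exact}) gives
$2s\in\{1,2\}$, and hence $s=\frac12$. No higher spin reproduces this
distribution, whatever its form factors and decay couplings. The same reasoning
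at a fixed production angle with non-zero polarisation needs no assumption on
the mechanism.

\subsection{The $W$--boson}
In the top rest frame, a boson of any spin recoiling against the $b$--quark has
$|\lambda|\le1$, so $r\le3$. The SM fractions for $\lambda=-1,0,+1$ are about
$0.3$, $0.7$ and $0$. The lepton distribution has $L=2$ and contains an odd
harmonic. For a chirality conserving lepton current, case (b) and
Eq.~(\ref{eq:faithful}) give $s=1$ or $s=2$.

For $s=2$ the analysing powers $g_3$ and $g_4$ do not vanish, so $\rho$ must
have order at most two. Its diagonal is then a quadratic polynomial in
$\lambda$. The entries $\rho_{\lambda+1,\lambda}$ are those of $J_+$ times a
linear polynomial in $\lambda$, and the entries $\rho_{\lambda+2,\lambda}$ are
proportional to those of $J_+^2$. The rows and columns with $\lambda=\pm2$ must
vanish. This removes all off-diagonal entries and leaves
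\begin{equation}
\rho=\frac{4-J_z^2}{10}=\frac1{10}\,{\rm diag}(0,3,4,3,0).
\end{equation}
Such a spin--$2$ particle shows no modulation beyond $2\phi$ in any frame. The
absence of higher modulations alone therefore does not prove that $s=1$. This
state has no odd multipole, however. The observed odd harmonic excludes it, and
the spin is $1$.

\section{Discussion and conclusions}
The highest azimuthal harmonic bounds the spin from both sides. A density
matrix of low rank must contain a multipole close to the maximal order. A
two-body decay into particles of low spin is too simple to hide all such
multipoles. Together these facts give Eq.~(\ref{eq:main1}) for arbitrary
couplings. In pair production the missing orders of the two particles multiply,
and for $r\le8$ the spin is determined exactly under condition
(\ref{eq:cond}). The harmonic itself is guaranteed to appear in one of $L+1$
frames, all obtained from the same events.

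The method has limitations. Like that of Ref.~\cite{BS}, it requires the rest
frame of the decaying particle. It also requires the spins of the daughters and
a bound on the rank, which can mean binning in the production kinematics. With
a finite sample we have shown how to exclude the higher spins one at a time,
and we do not claim that a single sample excludes all of them. The constants in
Eq.~(\ref{eq:test}) are conservative, and we have not simulated a detector.
Finally, for $h\ge1$ we have shown Eq.~(\ref{eq:main1}) to be optimal only at
$h=\frac32$, $r=1$ and $L=0$. The best dependence on $h$ and $r$ in the other
cases remains open.

\appendix
\section{The analysing powers}
\label{ap:g}
Put $x=j(j+1)$ and $b_m=s(s+1)-m(m+1)$. The diagonal entries of
$\CC\,q_j(J_z)=x\,q_j(J_z)$ give the difference equation of the discrete
Chebyshev polynomials,
\begin{equation}
b_m\,[q_j(m+1)-q_j(m)]=b_{m-1}\,[q_j(m)-q_j(m-1)]-x\,q_j(m).
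\label{eq:rec}
\end{equation}
Since $b_m>0$ for $-s\le m<s$, it determines $q_j(m+1)$ from the two preceding
values. Each step raises the degree in $x$ by at most one. The symmetry
$q_j(-m)=(-1)^jq_j(m)$ leaves a single starting value, which we call
$\kappa_j$:
\begin{equation}
\begin{array}{lll}
s\ \hbox{half-integer}: & \kappa_j=q_j(\tfrac12), &
q_j(-\tfrac12)=(-1)^j\kappa_j,\\[1mm]
s\ \hbox{integer},\ j\ \hbox{even}: & \kappa_j=q_j(0), &
q_j(\pm1)=\Big(1-\dfrac{x}{2s(s+1)}\Big)\kappa_j,\\[3mm]
s\ \hbox{integer},\ j\ \hbox{odd}: & \kappa_j=q_j(1), & q_j(0)=0 .
\end{array}
\label{eq:start}
\end{equation}
The second line uses Eq.~(\ref{eq:rec}) at $m=0$. If $\kappa_j$ vanished, the
recursion would make $q_j$ vanish for all $m$, which is impossible.

By induction, $q_j(l)/\kappa_j$ is a polynomial in $x$. Its coefficients depend
only on $s$, on $l$ and on whether $j$ is even or odd. Its degree is at most
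$\lfloor|l|\rfloor$ for even $j$ and at most $\lceil|l|\rceil-1$ for odd $j$.
Summing with the weights $a_l$ gives Eqs.~(\ref{eq:poly}) and (\ref{eq:deg}).
The value $p(0)=1$ follows from $g_0=\kappa_0=1$.

In case (b) of section~\ref{sec:pair} we have
$g_j=[a_1+(-1)^ja_{-1}]\,q_j(1)$. An odd harmonic implies $a_1\ne a_{-1}$, so
no odd $g_j$ vanishes. By Eq.~(\ref{eq:start}), an even $g_j$ vanishes only if
$j(j+1)=2s(s+1)$, that is, if $(2j+1)^2=2N^2-1$. The solutions with $N<29$ are
$(N,j)=(1,0)$ and $(5,3)$. Neither has both $s\ge1$ and $j$ even. For $N\ge29$,
\begin{equation}
N-j>N\Big(1-\frac1{\sqrt2}\Big)+\frac12>8 .
\end{equation}
Condition (\ref{eq:cond}) therefore holds for $r\le8$.

\section{Higher spins that attain the limits}
\label{ap:sharp}
\subsection{Decays with $h\le\frac12$}
Let $L$ be even. Take $N=L+2r$ for $h=\frac12$, and $N=L+2r-1$ for $h=0$. The
even polynomial
\begin{equation}
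F(m)=\prod_{i=0}^{L/2-1}\big[(s-i)^2-m^2\big]
\end{equation}
has degree $L$. It is positive for $|m|\le s-L/2$ and vanishes at the other
helicities. Let $\rho$ be diagonal, with entries proportional to $2F(m)$ for
$m>0$, to $F(0)$ for $m=0$, and zero for $m<0$. This matrix has rank $r$, and
its even part is proportional to $F(J_z)$. For $a_l=a_{-l}$ the highest
harmonic has order $L$, so the ``any decay'' entries of Table~\ref{tab:lim} for
$h\le\frac12$ are attained.

For $h=\frac12$ and $a_{1/2}\ne a_{-1/2}$, take $N=L+r$ even and $L\ge1$, with
\begin{equation}
\rho\propto\prod_{i=0}^{L-1}(s+J_z-i).
\end{equation}
This matrix is positive semidefinite, has rank $r$, and has highest order $L$.
It has a vector polarisation, so an odd harmonic is present and
Eq.~(\ref{eq:odd}) is attained. The product $\rho\otimes\rho$ has rank $r^2$
and attains Eq.~(\ref{eq:main2}).

In particular, $s=\frac32$ and $L=1$ give a pair state of rank $9$. Its
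distribution is proportional to $(1+c_1\cos\theta_1)(1+c_2\cos\theta_2)$ with
$|c_i|\le1$, which is also a distribution of two spin--$\frac12$ particles.

\subsection{A pure spin--$\frac72$ state with an isotropic decay}
Consider the state
\begin{equation}
|\psi\rangle=\sqrt{\tfrac3{10}}\;|\tfrac72\rangle
+\sqrt{\tfrac7{10}}\;|-\tfrac32\rangle ,
\end{equation}
which is a codeword of the icosahedral code of Ref.~\cite{Gross}. At
$m=\frac12,\frac32,\frac52,\frac72$, Eq.~(\ref{eq:rec}) gives
\begin{equation}
q_2\propto(-5,-3,1,7),\qquad q_4\propto(9,-3,-13,7),\qquad
q_6\propto(-5,9,-5,1).
\end{equation}
The off-diagonal entries of $\rho=|\psi\rangle\langle\psi|$ change $m$ by five
units, so they contribute only to $j\ge5$. The diagonal entries do not
contribute to $j=2$ or $j=4$, because $3q_j(\frac72)+7q_j(\frac32)=0$ for both
orders. Hence $\rho_2=\rho_4=0$.

Let the particle decay to a spin--$\frac12$ fermion and a vector boson with
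\begin{equation}
a_{\pm1/2}=\tfrac9{28},\qquad a_{\pm3/2}=\tfrac5{28}.
\end{equation}
All odd analysing powers vanish, and $g_6\propto9\cdot(-5)+5\cdot9=0$. The
decay is therefore exactly isotropic. Here $r=1$, $L=0$ and $2s=7$, which is
equality in Eq.~(\ref{eq:main1}). By that equation, no pure state of higher
spin can decay isotropically to these daughters.

\section{The statistical error}
\label{ap:stat}
By Schur's lemma, for any matrix $X$,
\begin{equation}
\int\frac{d\Omega}{4\pi}\;q_j(\n\cdot\vec J)\,\Tr[X\,q_{j'}(\n\cdot\vec J)]
=\delta_{jj'}\,\frac{N}{(2j+1)^2}\,X_j .
\end{equation}
The constant is $\Tr\,q_j^2$ divided by the dimension $2j+1$. With
Eq.~(\ref{eq:Wj}) this gives
$\langle q_j(\n\cdot\vec J)\rangle=Ng_j\rho_j/(2j+1)$. Hence
$\langle K\rangle=\tau$ and $\Delta_0=0$ for a true hypothesis.

Now take any signal distribution with highest order $L$. The entries of
$q_j(\n\cdot\vec J)$ are harmonics of order $j$, so $\langle K\rangle$ has unit
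trace and no multipole above $L$. If $N-L>R$, Eq.~(\ref{eq:rank}) shows that
its rank exceeds $R$. The matrices of unit trace and rank at most $R$ form a
closed set, and so $\Delta_0>0$.

In the pair test, suppose that $2s\ge L$ and $\Delta_0=0$. Then all harmonics
of the signal agree with those of some spin--$s$ model of rank at most $r$. If
both decays show an odd harmonic, that model falls under case (a) and must obey
Eq.~(\ref{eq:main2}). Hence $\Delta_0>0$ above that limit.

The Hilbert--Schmidt norm of $K(\n)$ is $\sqrt V$ for every $\n$. The
contamination therefore shifts $\langle K\rangle$ by at most $2f\sqrt V$. For
independent events, the mean of $G=\|\hat\tau-\langle K\rangle\|$ is at most
$\sqrt{V/{\cal N}}$. Replacing one event changes $G$ by at most
$c=2\sqrt V/{\cal N}$. The bounded differences inequality~\cite{McDiarmid}
states that such a function exceeds its mean by more than $u$ with probability
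at most $\exp[-2u^2/({\cal N}c^2)]$. Setting this equal to $\epsilon$, we find
that
\begin{equation}
\|\hat\tau-\langle K\rangle_{\rm signal}\|\le t
\end{equation}
with probability at least $1-\epsilon$. The triangle inequality then gives
$|\Delta(\hat\tau)-\Delta_0|\le t$, which proves both statements of
section~\ref{sec:finite}.

For the single-particle test, $\Delta$ follows from the eigenvalues $\mu_i$ of
$X$. The distance between two hermitian matrices with given spectra is smallest
when they commute~\cite{HW}. One therefore sets $N-R$ eigenvalues to zero and
shifts the others equally to restore the trace. This gives
\begin{equation}
\Delta(X)^2=\min_{|S|=N-R}\Big[\sum_{i\in S}\mu_i^2
+\frac1R\Big(\sum_{i\in S}\mu_i\Big)^2\Big],
\end{equation}
which equals $1/R-1/N$ for $X=1/N$.

\end{document}
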